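# Equivalence of the mean–return-time phase and the asymptotic phase of coherent stochastic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noisy oscillator can be given a phase through sections of constant mean return time (MRT), or through the argument of the slowest complex eigenfunction of the backward Kolmogorov operator (the asymptotic phase). Here we prove that the two phases agree whenever the phase diffuses little during the time that averages need to converge. The theorem holds in every dimension, with absolute constants, and assumes neither weak noise nor a limit cycle. If the phase variance accumulated in that time is at most $\delta\ll1$ from every starting point, the eigenfunction exists, has no zeros, and is given by a convergent cumulant series that begins with the MRT phase. The phases then differ by $O(\delta^{3/2})$, and the exponent is sharp. We also prove a converse, and we identify all slowly decaying modes under an overlap condition. For limit cycles with noise intensity $\varepsilon$, each phase is within $O(\varepsilon)$ of the deterministic phase and within $O(\varepsilon^2)$ of the other. For the heteroclinic oscillator, the quality factor is asymptotic to $(8/\pi^3)\log^2(1/\varepsilon)$, the isochrons line up with the deterministic orbits, and the phase has no zero-noise limit. In both examples the spectral results persist when the phaseless set is included in the domain.

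## 1. Introduction

Irregular rhythms occur in neurons, genetic circuits, lasers and competing populations, and they have more than one origin. Noise may blur a limit cycle that would exist without it. It may also create the rhythm, as it does near an attracting heteroclinic cycle, where the deterministic motion slows down indefinitely [20, 22].

The phase of a deterministic limit cycle can be defined by sections of constant return time or by the convergence of trajectories, and the two definitions coincide [7]. Each has a stochastic version. Schwabedal and Pikovsky [19] asked for sections of constant *mean* return time. Cao, Lindner and Thomas [3] obtained these as the level sets of a function $\Theta$ that solves a boundary value problem. Thomas and Lindner [22] used instead the argument $\Psi$ of the slowest decaying eigenfunction $Q$ of the backward operator. This eigenfunction now underlies a general description of spectra, response and coupling [16]. Its use rests on a hypothesis about the spectrum, namely that the system is *robustly oscillatory*.

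The merits of the two phases have been debated [18]. The paper [3] closes by asking for the exact nature of their small differences, for their role in reduced descriptions, and for the zero-noise limit of the heteroclinic oscillator. The closest subsequent work is that of Pérez-Cervera, Lindner and Thomas [17] (see also [4]). They derived an identity between the two phases, which involves the unknown modulus $|Q|$, and compared the phases on examples. Weak-noise expansions near a limit cycle have been obtained formally or under regularity assumptions [5, 9, 21, 23]. The heteroclinic power spectrum was approximated in [6], and reduced phase equations were constructed and tested numerically in [8]. We know of no general bound on $\Psi-\Theta$, and of no proof that the heteroclinic oscillator is robustly oscillatory.

We show here that coherence alone forces the two phases to agree. Let $D$ be the phase diffusion constant and $\tau$ the time needed for time averages to converge. If $D\tau$ is small, there is an eigenfunction close to $e^{i\Theta}$ in mean square. If the phase variance accumulated in time $\tau$ is small from every starting point, then $\Psi-\Theta$ is a convergent series of odd cumulants that starts with the third. We verify the hypotheses for weakly noisy limit cycles and for the heteroclinic oscillator, and determine the zero-noise behavior of the latter.

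Our main tool, perturbation of a Markov kernel twisted by an additive functional, goes back to Nagaev [14]; see also [12]. It is usually controlled by the spectral gap. The gap of a coherent oscillator is about $D$, as small as the effect we want to resolve, so we use a mixing time of Cesàro type (compare [15]) in its place.

In §2 we introduce the model and derive the series formally. In §3 we state and prove the general theorems. The examples are treated in §4, and §5 extends them to domains containing phaseless points. Open questions are collected in §6.

## 2. Model and derivation of the main result

### 2.1. The model and its two phases

Let $\Omega$ be a compact manifold diffeomorphic to $S^1\times B$, where $B$ is a closed ball of any dimension or a point. Let $\theta$ be the angular coordinate and $\Omega_{\rm ext}=\mathbb R\times B$ the unwrapped domain. We consider the reflected Itô diffusion
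$$dX=f(X)\,dt+g(X)\,dW,\qquad \mathcal G=gg^\intercal .$$
Its backward operator is $L=f\cdot\nabla+\frac12\sum\mathcal G_{ij}\partial_i\partial_j$, with boundary condition $\mathbf n^\intercal\mathcal G\nabla u=0$. We write $P_t(x,\cdot)$ for the transition law, $p_0$ for the stationary law, $\langle u\rangle=\int u\,dp_0$, and $\|\cdot\|$ for the supremum norm. We put $\Gamma(u,v)=\frac12\nabla u^\intercal\mathcal G\nabla v$.

By the Fredholm alternative, as in [3], there is a unique number $\omega$ and a function $\Theta$ on $\Omega_{\rm ext}$, unique up to a constant, such that
$$L\Theta=\omega,\qquad \mathbf n^\intercal\mathcal G\nabla\Theta=0\ \text{ on the boundary},\qquad \Theta-\theta\ \text{ is $2\pi$-periodic}.$$
This is the *MRT phase*. When $\omega>0$, the mean period is $\overline T=2\pi/\omega$. Along the unwrapped process,
$$M_t=\Theta(X_t)-\Theta(X_0)-\omega t$$
is a continuous martingale with quadratic variation $[M]_t=2\int_0^t\Gamma(\Theta,\Theta)(X_s)\,ds$. In the stationary state $\mathbb EM_t^2=2Dt$, where $D=\langle\Gamma(\Theta,\Theta)\rangle>0$ is the phase diffusion constant.

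Following [22], the system is *robustly oscillatory* if $L$ has a simple eigenvalue $\lambda_1=\mu_1+i\omega_1$ with a large quality factor $\omega_1/|\mu_1|$, and every eigenvalue other than $0,\lambda_1,\bar\lambda_1$ has real part at most $2\mu_1$. The *asymptotic phase* is $\Psi=\arg Q_1$, where $LQ_1=\lambda_1Q_1$.

### 2.2. An equation connecting the two phases

Substitute $Q=e^{ik\Theta+h}$ and $\lambda=ik\omega+\zeta$ into $LQ=\lambda Q$. This gives
$$Lh+\Gamma(h,h)+2ik\,\Gamma(\Theta,h)-k^2\,\Gamma(\Theta,\Theta)=\zeta. \tag{2.1}$$
The function $Q$ is single-valued on $\Omega$ only for integer $k$, but (2.1) makes sense for complex $k$. We look for a solution with $\langle e^h\rangle=1$ of the form
$$h=\sum_{j\ge2}\frac{(ik)^j}{j!}\,h_j,\qquad \zeta=\sum_{j\ge2}\frac{(ik)^j}{j!}\,\zeta_j, \tag{2.2}$$
with real coefficients. There is no linear term because $L\Theta$ is constant. The first two orders give $\zeta_2=2D$ and
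$$Lh_2=2D-2\Gamma(\Theta,\Theta),\qquad Lh_3=\zeta_3-6\Gamma(\Theta,h_2),\qquad \zeta_3=6\langle\Gamma(\Theta,h_2)\rangle. \tag{2.3}$$
Even terms affect only $|Q|$. If the series converges at $k=1$, and if it describes the slowest mode, then
$$\Psi=\Theta-\frac{h_3}{6}+\frac{h_5}{120}-\cdots .$$
The next section gives conditions for both.

**Remark 1.** By (2.3), for every stopping time $T$ of finite mean,
$$\mathbb E_xM_T^2=2D\,\mathbb E_xT+h_2(x)-\mathbb E_xh_2(X_T). \tag{2.4}$$
More generally, $\zeta_j$ is the growth rate of the $j$th cumulant of $M_t$, and $h_j$ describes its dependence on the starting point. We use only (2.4).

## 3. Proof of the equivalence of the two phases

Let $S$ be an independent exponential time of mean $\tau$, and put $Ku(x)=\mathbb E_xu(X_S)$. We assume the following.

- **A1.** The coefficients are smooth and $\mathcal G$ is positive definite. The boundary is smooth, except for right-angled corners that disappear when the domain is unfolded by mirror symmetry.
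- **A2.** $\tau$ is an *averaging time*: $\|Ku-\langle u\rangle\|\le\|u\|/100$ for all bounded $u$.

Under A1, every sufficiently large $\tau$ is an averaging time. We set
$$\delta=\sup_x\mathbb E_xM_\tau^2\ \ge\ 2D\tau .$$
In this section $c$, $c_0$, $C$ and the constants implied by $O(\cdot)$ are absolute.

**Theorem 3.1 (Equivalence of the phases).** *Assume A1 and A2.*

**(a)** *If $n\in\mathbb Z$ and $n^2D\tau\le c_0$, the disc $|\lambda-in\omega|\le1/(3\tau)$ contains exactly one eigenvalue $\lambda_n$ of $L$, and it is simple. Its eigenfunction can be normalized by $\langle Q_ne^{-in\Theta}\rangle=1$, and then*
$$|\lambda_n-in\omega|\le Cn^2D,\qquad \big\langle|Q_n-e^{in\Theta}|^2\big\rangle\le Cn^2D\tau .$$

**(b)** *The coefficients in (2.2) satisfy $\|h_j\|\le j!\,(C\sqrt\delta)^j$ and $|\zeta_j|\le j!\,D(C\sqrt\delta)^{j-2}$. If $n^2\delta\le c_0$, the series converge at $k=n$ and give $Q_n=e^{in\Theta+h}$ and $\lambda_n=in\omega+\zeta$. In particular $Q_n$ has no zeros, and*
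$$\|\arg Q_n-n\Theta\|\le C|n|^3\delta^{3/2},\qquad \big\|\log|Q_n|\big\|\le Cn^2\delta,$$
$$\operatorname{Re}\lambda_n=-n^2D\,\big(1+O(n^2\delta)\big),\qquad \operatorname{Im}\lambda_n=n\omega+O(|n|^3D\sqrt\delta).$$

**(c)** *Conversely, let $LQ=\lambda Q$, where $Q$ has no zeros and has winding number $n\ne0$. If $\eta=\tau|\operatorname{Re}\lambda|+\operatorname{osc}\log|Q|\le c$, then $n^2\delta\le C\eta$ and $\lambda=\lambda_n$.*

**(d)** *For all real $k$, all $t\ge0$ and all $x$,*
$$\big|\mathbb E_xe^{ikM_t}-e^{-k^2Dt}\big|\le C|k|\sqrt\delta .$$

Part (d) justifies the reduced equation $d\phi=\omega\,dt+\sqrt{2D}\,dW$, uniformly in time. We call the eigenvalues $\lambda_n$ with $n^2\delta\le c_0$ the *harmonics*. We take $c_0$ so small that the term $O(n^2\delta)$ in (b) is at most $1/10$ in absolute value.

To show that $\lambda_1$ is the slowest mode we must exclude a second clock, such as the subharmonic of a period-doubled cycle. The *overlap* of two measures is the mass of their minimum.

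- **A3.** $\omega>0$, and there are $q>0$ and $0<\sigma\le\overline T\le\tau$ such that $P_\tau(x,\cdot)$ and $P_{\tau+s}(x,\cdot)$ have overlap at least $q$, for all $x$ and all $s\in[0,\sigma]\cup\{\overline T+\sigma\}$.

**Theorem 3.2 (The slow spectrum).** *Assume A1–A3. Every eigenvalue of $L$ with $\operatorname{Re}\lambda\ge-\mu_*$ is a harmonic, where*
$$\mu_*=\frac{cq}{\tau}\min\Big\{\frac{\overline T^2}{\tau^2},\ \frac{\omega^2\sigma^2}{\delta}\Big\}.$$
*If also $\delta\le c$ and $3D\le\mu_*$, the system is robustly oscillatory, with quality factor at least $c/\delta$, and $\|\Psi-\Theta\|\le C\delta^{3/2}$.*

We begin with two lemmas. Let $\Pi u=\langle u\rangle$. The first lemma does not use the topology of $\Omega$.

**Lemma 3.3.** *Assume A1 and A2. Let $\varphi$ be measurable with $|\varphi|=1$, and let $\omega'\in\mathbb R$. Put $Z=e^{-i\omega'S}\varphi(X_S)/\varphi(X_0)$ and $r(x)=\mathbb E_x|Z-1|$. If $\langle r\rangle\le1/100$, the disc $|\lambda-i\omega'|\le1/(3\tau)$ contains exactly one eigenvalue of $L$, and it is simple. The number $z=(1-\tau(\lambda-i\omega'))^{-1}$ satisfies $|z-1|\le2\langle r\rangle$, and the eigenfunction $\varphi u$ satisfies $|\langle u\rangle|\ge0.7\|u\|$.*

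*Proof.* The operator $Au(x)=\mathbb E_x[Zu(X_S)]$ equals $\varphi^{-1}(1-\tau(L-i\omega'))^{-1}\varphi$. Its nonzero eigenvalues are therefore the numbers $z$ attached to the eigenvalues of $L$, with the same multiplicities. We have $|Au|\le K|u|$ and $|(A-K)u|\le r\|u\|$, with $r\le2$. By A2,
$$\|A^2-A\Pi\|\le\|A(A-K)\|+\|A(K-\Pi)\|\le\|Kr\|+0.01\le0.04 .$$

The operator $A\Pi$ has rank one, norm at most $1$, and an eigenvalue $\rho=\langle A1\rangle$ with $|\rho-1|\le0.01$. Its resolvent $w^{-1}(1+A\Pi/(w-\rho))$ has norm less than $11$ when $|w|\ge\frac12$ and $|w-1|\ge\frac14$. By continuity of Riesz projections, the spectrum of $A^2$ in $|w|\ge\frac12$ is one simple eigenvalue, within $\frac14$ of $1$. Hence $A$ has exactly one eigenvalue with $|z|^2\ge\frac12$. It is simple, and $|z|^2\ge\frac34$.

If $Au=zu$ and $\|u\|=1$, then $|\langle u\rangle|\ge|z|^2-0.04>0.7$. Averaging $Au=zu$ gives $|z-1|\,|\langle u\rangle|\le\langle r\rangle$, so $\lambda$ lies in the disc. Every point of the disc has $|z|\ge\frac34$, which gives uniqueness. ∎

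**Lemma 3.4.** *Assume A1 and A2. Let $\vartheta-\Theta$ be periodic and bounded, and suppose that $\mathbb E_x(\vartheta(X_t)-\vartheta(x)-\omega't)^2\le\eta^2$ for all $x$ and all $t\le\tau$. Then $\tau|\omega-\omega'|$, $\operatorname{osc}(\vartheta-\Theta)$ and $\sqrt\delta$ are at most $C\eta$.*

*Proof.* By the Markov property and Minkowski's inequality, the same bound holds at time $S$, with $C\eta$ in place of $\eta$. Let $v=\vartheta-\Theta$. Since $\mathbb E_xM_S=0$, we have $Kv-v=(\omega'-\omega)\tau+O(\eta)$. Averaging over $p_0$ gives the first claim. Then A2 gives $\|v-\langle v\rangle\|\le\|v-\langle v\rangle\|/100+C\eta$. Finally, $M_\tau=\vartheta(X_\tau)-\vartheta(x)-\omega'\tau+O(\eta)$. ∎

*Proof of Theorem 3.1.* **(a)** Apply Lemma 3.3 with $\varphi=e^{in\Theta}$ and $\omega'=n\omega$. Then $Z=e^{inM_S}$ and $\langle r^2\rangle\le\eta^2:=2n^2D\tau$. Normalize $u=1+v$ with $\langle v\rangle=0$, so that $\|u\|\le\frac32$. We have
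$$zv=(K-\Pi)v+(1-\Pi)(A-K)u .$$
The norm of $K-\Pi$ is at most $1/100$ on $L^\infty(p_0)$ and at most $2$ on $L^1(p_0)$. By Riesz–Thorin interpolation it is less than $\frac12$ on $L^2(p_0)$. Thus $\langle|v|^2\rangle\le C\eta^2$. For the stationary process,
$$z-1=\mathbb E\big[e^{inM_S}-1-inM_S\big]+\mathbb E\big[(e^{inM_S}-1)\,v(X_S)\big]=O(\eta^2),$$
which is the bound on $\lambda_n$.

**(b)** We use Khas'minskii's lemma [10]: if $\sup_x\mathbb E_xI\le\delta$ for $I=\int_0^\tau V(X_s)\,ds$ with $V\ge0$, then $\mathbb E_xI^j\le j!\,\delta^j$. With the Markov property it gives $\mathbb E_xe^{[M]_t/(8\delta)}\le(8/7)^{\lceil t/\tau\rceil}$. Since $\mathbb Ee^{sM_t}\le(\mathbb Ee^{2s^2[M]_t})^{1/2}$ for real $s$,
$$\mathbb E_x\exp\big(|M_t|/(4\sqrt\delta)\big)\le3e^{t/(2\tau)}. \tag{3.1}$$
Therefore $K_ku(x)=\mathbb E_x[e^{ikM_S}u(X_S)]$ is analytic in $k$ for $|k|\le1/(8\sqrt\delta)$, and $\|K_k-K\|\le C|k|\sqrt\delta$. By the Feynman–Kac formula, $K_k=(1-\tau L_k)^{-1}$, where $L_k=L+2ik\Gamma(\Theta,\cdot)-k^2\Gamma(\Theta,\Theta)$.

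Choose $c_1$ so that $\|K_k-\Pi\|\le1/50$ on the disc $|k|\le c_1/\sqrt\delta$. The resolvent of $\Pi$ has norm at most $20$ at distance at least $\frac14$ from $\{0,1\}$. Hence the spectrum of $K_k$ in $|z|\ge\frac14$ is a simple eigenvalue $z(k)$ within $\frac14$ of $1$. If $\Pi_k$ is its projection, then
$$K_k^j=z(k)^j\Pi_k+O(4^{-j}). \tag{3.2}$$
The equation $zu=\Pi u+(K_k-\Pi)u$ shows that the eigenfunction can be normalized by $\langle u_k\rangle=1$, and that then $|z-1|\le0.03$ and $\|u_k-1\|\le0.07$. So $h=\log u_k$ and $\zeta=(1-1/z)/\tau$ are analytic in $k$, solve (2.1), and satisfy $\|h\|\le1/10$.

Both vanish at $k=0$. Their first derivatives vanish there too, because $\partial_kK_k1|_{k=0}=i\,\mathbb E_xM_S=0$. Complex conjugation corresponds to $k\mapsto-\bar k$, so the coefficients in (2.2) are real. Cauchy's estimates give the bound on $h_j$, and the Schwarz lemma gives $\|h\|\le C|k|^2\delta$.

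To bound $\zeta_j$ in terms of $D$, let $E=\langle\Gamma(h,\bar h)\rangle=-\operatorname{Re}\langle\bar hLh\rangle$. Averaging (2.1) gives
$$|\zeta+k^2D|\le E+2|k|\sqrt{DE}.$$
Inserting this in (2.1) gives $\langle|Lh|\rangle\le4(E+|k|^2D)$. Thus $E\le4\|h\|(E+|k|^2D)$, and so $E\le C|k|^4\delta D$. It follows that
$$|\zeta+k^2D|\le C|k|^3\sqrt\delta\,D \tag{3.3}$$
on the whole disc, and Cauchy's estimates bound $\zeta_j$.

For $k=n$, the function $e^{in\Theta}u_n$ is an eigenfunction of $L$ whose eigenvalue lies in the disc of part (a). It is therefore $Q_n$. The remaining bounds follow by separating even and odd terms.

**(c)** Write $\lambda=\mu+i\nu$ and $Q=e^{R+i\Phi}$, with $\max R=0$. Then
$$L|Q|^2=2|Q|^2\big(\mu+\Gamma(R,R)+\Gamma(\Phi,\Phi)\big),\qquad L\Phi=\nu-2\Gamma(R,\Phi).$$
The first identity and Dynkin's formula give $\mathbb E_x\int_0^\tau(\Gamma(R,R)+\Gamma(\Phi,\Phi))\,dt\le C\eta$. The second identity and Khas'minskii's lemma then give $\mathbb E_x(\Phi(X_t)-\Phi(x)-\nu t)^2\le C\eta$ for $t\le\tau$. Lemma 3.4 with $\vartheta=\Phi/n$ yields $n^2\delta\le C\eta$ and $\tau|\nu-n\omega|\le C\sqrt\eta$. By (a), $\lambda=\lambda_n$.

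**(d)** We may assume that $|k|\sqrt\delta$ is small. We have $\mathbb E_x[e^{ikM_t}u_k(X_t)]=e^{\zeta t}u_k(x)$ and $u_k=1+O(k^2\delta)$. By (3.3),
$$|e^{\zeta t}-e^{-k^2Dt}|\le C|k|\sqrt\delta\cdot k^2Dt\,e^{-k^2Dt/2}\le C|k|\sqrt\delta .\qquad ∎$$

*Proof of Theorem 3.2.* Let $LQ=(\mu+i\nu)Q$ with $|\mu|\le\mu_*$. Normalize so that $\|Q\|=Q(x)=1$ at some point $x$. Since $\mathbb E_xQ(X_t)=e^{(\mu+i\nu)t}$,
$$\mathbb E_x|Q(X_t)-e^{i\nu t}|^2\le2|\mu|t .$$
Use this at $t=\tau$ and at $t=\tau+s\le3\tau$, and integrate over the common part of the two laws. We obtain $|e^{i\nu s}-1|\le\eta:=4\sqrt{|\mu|\tau/q}$ for every shift $s$ in A3.

The shifts in $[0,\sigma]$ give $|\nu|\sigma\le2\eta$. The remaining shift then gives $|\nu\overline T-2\pi n|\le4\eta$ for some integer $n$, and hence $|n|\omega\le2|\nu|$. Consequently
$$\tau|\nu-n\omega|\le4\eta\tau/\overline T\le16\sqrt c,\qquad n^2\delta\le16\eta^2\delta/(\omega\sigma)^2\le256c .$$
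For small $c$, Theorem 3.1(a) identifies the eigenvalue as the harmonic $\lambda_n$. The last assertion follows from Theorem 3.1(b) and $\omega/D\ge4\pi/\delta$. ∎

To compare $Q_n$ with approximate eigenfunctions we need one more lemma. Let $S_j$ be a sum of $j$ independent copies of $S$.

**Lemma 3.5.** *Let $\lambda_n$ be a harmonic, let $\|F\|\le2$, and let $|z'-1|\le1/10$. Suppose that $|F|\ge\frac12$ somewhere in a set $U$, and that*
$$\big|\mathbb E_x[e^{-in\omega S_j}F(X_{S_j})]-z'^jF(x)\big|\le4^{-J}\qquad(x\in U,\ j=J,J+1).$$
*Then $|z'-z(n)|+\sup_U|F-c'Q_n|\le C2^{-J}$ for some $c'\in\mathbb C$.*

*Proof.* The expectation equals $e^{in\Theta}K_n^j(e^{-in\Theta}F)$. By (3.2), $z'^jF=z(n)^jc''Q_n+O(4^{-J})$ on $U$ for both values of $j$. Dividing by $z'^J$ gives $F=c'Q_n+O(2^{-J})$ and $z'F=z(n)F+O(2^{-J})$. ∎

## 4. Detailed examples

From now on constants may depend on the model, but not on the small parameter.

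### 4.1. Checking the assumptions

We verify A2 and A3 by a small-set argument in the sense of [13].

**Lemma 4.1.** *Let $V_0\subset V$ be closed sets, and let $t_1,q>0$. Suppose that*

1. *from every point, $X$ hits $V_0$ by time $t_1$ with probability at least $q$;*
2. *$P_{t_1}(y,\cdot)$ and $P_{t_1}(y',\cdot)$ have overlap at least $q$ for all $y,y'\in V$.*

*Then every $\tau\ge1500\,q^{-3}t_1$ is an averaging time. If moreover $0<\sigma\le\overline T\le\tau$ and*

3. *$P_s(y,V)\ge q$ for all $y\in V_0$ and $s\in[0,\sigma]\cup\{\overline T+\sigma\}$,*

*then A3 holds with $q^3$ in place of $q$.*

*Proof.* Overlap is superadditive and does not decrease when a Markov kernel is applied. Let $K'$ be the kernel $K$ with mean $t_1$, and let $T$ be the hitting time of $V_0$. Then
$$K'(x,\cdot)\ge e^{-2}\,\mathbb E_x\big[(P_{t_1}K')(X_T,\cdot);\,T\le t_1\big].$$
So any two of the measures $K'(x,\cdot)$ have overlap at least $b=e^{-2}q^3$. The function $v=Ku$ satisfies $v=K'(v+(t_1/\tau)(u-v))$. Hence $\operatorname{osc}v\le(1-b)\operatorname{osc}v+(t_1/\tau)\operatorname{osc}u$, where osc is the diameter of the range. This gives A2. For A3, apply the strong Markov property at $T$ for $P_\tau$ and at $T+s$ for $P_{\tau+s}$, and use condition 2. ∎

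In the examples we first apply the lemma with $V=V_0$, and verify condition 3 after estimating $\overline T$. This may enlarge $\tau$, and therefore $\delta$, by a constant factor.

In §§4.3–4.4, $\Omega\subset\mathbb R^d$ and the noise is $\sqrt\varepsilon\,g\,dW$, with $\mathcal G=gg^\intercal$ independent of $\varepsilon$. The drift points strictly inward along a union $\partial_0$ of boundary components, and any other boundary is removed by unfolding. Write the reflection term on $\partial_0$ as $\mathcal G\mathbf n\,dl_t$, with $\mathbf n$ the inward normal. Let $\phi_t$ be the deterministic flow.

**Lemma 4.2.** *Uniformly in $x$, we have $\mathbb E_xl_t\le C\varepsilon(1+t)$ and $\mathbb E_x\sup_{s\le t}|X_s-\phi_s(x)|\le Ce^{Ct}\sqrt\varepsilon$. For $x$ in a compact set disjoint from $\partial_0$, both $\mathbb E_xl_t$ and the probability of hitting $\partial_0$ by time $t$ are at most $C(1+t)e^{-c/\varepsilon}$.*

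*Proof.* Let $\rho$ be smooth, positive off $\partial_0$, equal to the distance to $\partial_0$ near it, and constant near any other boundary. For small $\kappa>0$, the function $\psi=e^{-\kappa\rho/\varepsilon}$ satisfies $L\psi\le0$ near $\partial_0$ and $L\psi\le Ce^{-c/\varepsilon}$ elsewhere. On $\partial_0$ we have $\psi=1$ and $\mathbf n^\intercal\mathcal G\nabla\psi\le-c/\varepsilon$. Itô's formula gives the bounds on $l_t$ and on the hitting probability. Gronwall's inequality gives the remaining bound. ∎

### 4.2. A solvable test case: the exponent 3/2 is sharp

On the circle take $L=\partial_\theta+G(\theta)\partial_\theta^2$, so that $\Theta=\theta$ and $\omega=1$. For small $s>0$, let $G$ be smooth, with $s^2\le G\le s$, $G=s$ on $[0,s]$, and $G=s^2$ outside $[-s,2s]$. The mean hitting time of any point is at most $2\pi$. By Lemma 4.1 we may therefore take $\tau$ independent of $s$.

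By (2.3), $v=2D-h_2'$ solves $Gv'+v=2G$. If $p_0$ denotes the stationary density, $m=Gp_0$ solves $m'=m/G-1/(2\pi)$. The periodic solutions are
$$v(\theta)=2\int_{-\infty}^\theta e^{-\int_y^\theta1/G}\,dy,\qquad m(\theta)=\frac1{2\pi}\int_\theta^\infty e^{-\int_\theta^y1/G}\,dy .$$
Thus $0<v\le2s$, and $v\le2s^2+2se^{-(\theta-2s)/s^2}$ on $[2s,2\pi-s]$. Hence $4\pi D=\int v=O(s^2)$ and $\operatorname{osc}h_2=O(s^2)$. By (2.4), $\delta=O(s^2)$.

Both $v$ and $m$ are at least $cs$ on $[s/3,2s/3]$. Therefore $\zeta_3=12D^2-6\int mv\le-cs^3$. In the equation $Gh_3''+h_3'=\zeta_3-6Gh_2'$, the right side is bounded, and equals $\zeta_3+O(s^4)$ on $[\frac12,2]$. So $h_3'=\zeta_3+O(s^4)$ on $[1,2]$. Theorem 3.1(b) now gives
$$\operatorname{osc}(\arg Q_1-\Theta)\ge cs^3-O(s^5)\ge c'\delta^{3/2}.$$

### 4.3. Noisy limit cycles

Suppose that $f$ points strictly inward along $\partial\Omega$, and that every orbit in $\Omega$ converges to a hyperbolically stable limit cycle $\gamma$. Suppose that $\theta$ increases by $2\pi$ along $\gamma$. Let $\omega_0$ be the frequency of $\gamma$ and $\vartheta$ its deterministic asymptotic phase.

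We recall that $\vartheta$ is smooth, that $f\cdot\nabla\vartheta=\omega_0$, and that $\phi_t(x)-\gamma(t+\vartheta(x)/\omega_0)$ decays exponentially together with its $x$-derivatives (see [7]). Let $\overline F$ denote the time average of $F$ on $\gamma$. For smooth $F$, the equation $f\cdot\nabla u=F-\overline F$ then has a smooth solution. Indeed, a function of $\vartheta$ accounts for the values of $F$ on $\gamma$, and the remainder can be integrated along the flow.

Write $L=f\cdot\nabla+\varepsilon\mathcal A$ and $\Gamma=\varepsilon\mathcal B$, and define $\vartheta_1,v,w$ by
$$f\cdot\nabla\vartheta_1=\overline{\mathcal A\vartheta}-\mathcal A\vartheta,\qquad f\cdot\nabla v=\mathcal B(\vartheta,\vartheta)-\overline{\mathcal B(\vartheta,\vartheta)},\qquad f\cdot\nabla w=2\,\overline{\mathcal B(\vartheta,v)}-2\mathcal B(\vartheta,v).$$

**Theorem 4.3.** *For small $\varepsilon$ the system is robustly oscillatory, and every eigenvalue with $\operatorname{Re}\lambda\ge-c/\log^3(1/\varepsilon)$ is a harmonic. Up to additive constants, $\Theta$ and $\Psi$ converge uniformly to $\vartheta$. On compact subsets of the interior of $\Omega$,*
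$$\Theta=\vartheta+\varepsilon\vartheta_1+O(\varepsilon^2),\qquad \Psi=\Theta+\varepsilon^2w+O(\varepsilon^3).$$
*Moreover $\mu_1=-\varepsilon\,\overline{\mathcal B(\vartheta,\vartheta)}+O(\varepsilon^2)$ and $\omega_1=\omega+2\varepsilon^2\,\overline{\mathcal B(\vartheta,v)}+O(\varepsilon^3)$.*

*Proof.* Choose $t_0$ so that $\phi_{t_0}$ at least halves the distance to $\gamma$. Lemma 4.2 gives $\mathbb E_x\operatorname{dist}(X_{jt_0},\gamma)\le C2^{-j}+C\sqrt\varepsilon$. Running for one more period, we obtain condition 1 of Lemma 4.1 with $t_1=C\log(1/\varepsilon)$ and with $V_0$ a ball of radius $R\sqrt\varepsilon$ about $\gamma(0)$.

On any fixed ball, the process $(X_t-\gamma(t))/\sqrt\varepsilon$ has bounded drift and a uniformly elliptic, uniformly Lipschitz diffusion matrix. Killed on leaving the ball, it has a transition density at time $1$ that is bounded below on smaller concentric balls, uniformly in $\varepsilon$ [1]. This gives condition 2 for the ball of radius $R'\sqrt\varepsilon$ about $\gamma(0)$, for any fixed $R'$. Hence we may take $\tau=C\log(1/\varepsilon)$.

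By Itô's formula, $\vartheta(X_t)-\vartheta(x)-\omega_0t$ is a martingale of variance $O(\varepsilon t)$ plus $O(\varepsilon t+l_t)$. As in Khas'minskii's lemma, $\mathbb E_xl_t^2\le2(\sup_y\mathbb E_yl_t)^2$. So Lemma 3.4 applies with $\eta^2=C\varepsilon\tau$, and
$$\delta=O(\varepsilon\tau),\qquad \operatorname{osc}(\Theta-\vartheta)=O(\sqrt{\varepsilon\tau}),\qquad \overline T=2\pi/\omega_0+O(\sqrt\varepsilon).$$
Condition 3 now holds with $\sigma=\sqrt\varepsilon$ and large $R'$, by Lemma 4.2. Since $D=O(\varepsilon)$, Theorem 3.2 gives the assertions on the spectrum and on uniform convergence.

For the expansions, solve $L\Theta=\omega$, and then (2.1) with $k=1$, in powers of $\varepsilon$, ignoring the boundary condition. Each order is a transport equation of the form above. We obtain smooth functions $\Theta'=\vartheta+\varepsilon\vartheta_1+\cdots$ and $h'=\varepsilon v+\cdots$, with $\operatorname{Im}h'=\varepsilon^2w+O(\varepsilon^3)$. We also obtain numbers $\omega'$ and $\lambda'$ that are related as $\omega$ and $\lambda_1$ are in the statement. With $F=e^{i\Theta'+h'}$ we can arrange that
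$$L\Theta'=\omega'+O(\varepsilon^{10}),\qquad LF=\lambda'F+O(\varepsilon^{10}).$$

Let $U$ be a compact connected subset of the interior, and let $J=\lceil4\log_2(1/\varepsilon)\rceil$. Dynkin's formula gives $\mathbb E_xF(X_t)=e^{\lambda't}F(x)+O(\varepsilon^{10}t+\mathbb E_xl_t)$. By Lemma 4.2, Lemma 3.5 applies with $z'=(1-\tau(\lambda'-i\omega))^{-1}$. Thus $\lambda_1=\lambda'+O(\varepsilon^4)$, and $F=c'Q_1+O(\varepsilon^4)$ on $U$.

Likewise $u=\Theta'-\Theta$ satisfies $K^ju-u=(\omega'-\omega)j\tau+O(\varepsilon^8)$ on $U$ for $j=J,J+1$, while $K^ju=\langle u\rangle+O(\varepsilon^8)$ by A2. Hence $\omega'-\omega=O(\varepsilon^8)$, and $u$ is constant on $U$ up to $O(\varepsilon^7)$. ∎

### 4.4. Noisy heteroclinic oscillator

Let $0<\alpha<\frac12$, and consider the system of [3, 22],
$$dx=(\cos x\sin y+\alpha\sin2x)\,dt+\sqrt{2\varepsilon}\,dW_1,\qquad dy=(-\sin x\cos y+\alpha\sin2y)\,dt+\sqrt{2\varepsilon}\,dW_2,$$
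reflected at the sides of $[-\frac\pi2,\frac\pi2]^2$. Without noise, $H=\cos x\cos y$ obeys $\dot H=-2\alpha(\sin^2x+\sin^2y)H$. We take $\Omega=\{H\le H_0\}$ for a fixed $0<H_0<1$, with reflection also at the rim $\partial_0$ of the hole, and we measure $\theta$ clockwise. Put
$$\kappa_u=1-2\alpha,\qquad \kappa_s=1+2\alpha,\qquad \chi=\kappa_s/\kappa_u,\qquad \Lambda=\tfrac12\log(1/\varepsilon).$$
Below, a bold $\mathbf x$ denotes a point of the domain.

**Theorem 4.4.** *As $\varepsilon\to0$, the following hold.*

**(a)** *The system is robustly oscillatory, every eigenvalue with $\operatorname{Re}\lambda\ge-c/\Lambda$ is a harmonic, and*
$$\overline T=\frac{4\Lambda}{\kappa_u}+O(1),\qquad -\mu_1\sim D\sim\frac{\pi^4\kappa_u}{64\Lambda^3},\qquad \frac{\omega_1}{|\mu_1|}\sim\frac{8}{\pi^3}\log^2\frac1\varepsilon .$$

**(b)** *$\delta=O(\Lambda^{-2})$ and $\|\Psi-\Theta\|=O(\Lambda^{-3})$.*

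**(c)** *There is a continuous function $I>0$ on $\Omega_{\rm ext}\cap\{H>0\}$, constant along deterministic orbits and divided by $\chi$ under a clockwise quarter turn, with the following property. For a suitable additive constant in $\Theta$, and uniformly on compact sets,*
$$\Theta(\mathbf x)=\frac\pi2\,\mathcal F\Big(\log_\chi\frac{\Lambda}{I(\mathbf x)}\Big)+O\Big(\frac{\log\Lambda}{\Lambda}\Big),\qquad \mathcal F(s)=\lfloor s\rfloor+1-\frac{\chi^{1+\lfloor s\rfloor-s}}{\chi-1}.$$

Thus both phases become constant along the deterministic spirals. The function $\mathcal F$ is continuous and increasing, and $\mathcal F'$ has minimal period $1$. Unless $I(\mathbf x)/I(\mathbf x')$ is an integer power of $\chi$, the difference $\Theta(\mathbf x)-\Theta(\mathbf x')$ therefore has no limit. It oscillates, asymptotically periodically in $\log\log(1/\varepsilon)$.

The system is invariant under quarter turns. By uniqueness, a clockwise quarter turn adds $\pi/2$ to $\Theta$. Number the corners of $\Omega_{\rm ext}$ clockwise by $j\in\mathbb Z$. At a corner, let $a$ be the distance to the outgoing side and $b$ the distance to the incoming side. Then
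$$da=-\sin a\,(\cos b+2\alpha\cos a)\,dt+\sqrt{2\varepsilon}\,dW_1,\qquad db=\sin b\,(\cos a-2\alpha\cos b)\,dt+\sqrt{2\varepsilon}\,dW_2 .$$
We let $a$ and $b$ take either sign; the reflected process is $(|a|,|b|)$.

Fix a small $r>0$. The *strip* of corner $j$ is $\{a\le\pi-r/2,\ b\le r\}$, and its entrance section is $\Sigma_j=\{a=\pi-r,\ b\le r\}$. In the same coordinates, $\Sigma_{j+1}=\{b=r,\ a\le r\}$. We parameterize each entrance section by $z=b/\sqrt\varepsilon$, and put $\ell(u)=-\log(|u|+\sqrt\varepsilon)$. The symbol $O_P(1)$ denotes a quantity that is tight as $\varepsilon\to0$, uniformly over the starting points considered.

The next lemma is a form of the classical analysis of passage near a saddle [2, 11, 20]. We include a proof because we need this uniformity.

**Lemma 4.5.** *Start at $(a_0,b_0)$ in a strip, and let $T$ be the first time that $|b|=r$.*

1. *We have $T=\ell(b_0)/\kappa_u+O_P(1)$ and $\ell(a_T)=\min\{\ell(a_0)+\chi\ell(b_0),\Lambda\}+O_P(1)$. For $\varepsilon=0$ and $a_0b_0>0$, the same holds with bounded errors and $\Lambda=\infty$.*
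2. *If the starting point lies on the entrance section and its coordinate tends to $z<\infty$, then $(T-\Lambda/\kappa_u,\ |a_T|/\sqrt\varepsilon)$ converges in law to $(Y(z),|N'|)$, where $Y(z)=c_*-\kappa_u^{-1}\log|z+N|$. Here $N,N'$ are independent, centered, nondegenerate Gaussian variables. Their laws and the constant $c_*$ do not depend on $z$.*

*Proof.* Let $T^\circ$ be the smallest of $T$, $\Lambda^2$, and the first time that $|a|=\pi-r/4$. Until $T^\circ$ the two drifts are $-k_aa$ and $k_bb$, where
$$k_a\ge c,\qquad k_b\ge\kappa_u/2-a^2/2,\qquad |k_a-\kappa_s|+|k_b-\kappa_u|\le C(a^2+b^2).$$
Itô's formula for $a^2$, and then for $b^2$, gives $\mathbb E\int_0^{T^\circ}(a^2+b^2)\,dt\le C$. So $A_t=\int_0^tk_a$ and $B_t=\int_0^tk_b$ equal $\kappa_st+O_P(1)$ and $\kappa_ut+O_P(1)$, uniformly for $t\le T^\circ$. Write
$$a_t=a_0e^{-A_t}+\sqrt\varepsilon\,\xi_t,\qquad b_t=e^{B_t}\big(b_0+\sqrt\varepsilon\,\eta_t\big),$$
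where $d\xi=-k_a\xi\,dt+\sqrt2\,dW_1$, $\xi_0=0$, and $\eta_t=\sqrt2\int_0^te^{-B}dW_2$.

Since $k_a\ge c$, the supremum of $\xi^2$ over any unit time interval before $T^\circ$ has bounded mean. In particular, $|a|$ stays below $\pi-r/4$ with probability tending to one. The quadratic variation of $\eta$ after time $t_0$ is $O_P(e^{-2\kappa_ut_0})$, so $\sup|\eta|=O_P(1)$.

We claim that $|b_0+\sqrt\varepsilon\,\eta_{T^\circ}|=(b_0+\sqrt\varepsilon)\,e^{O_P(1)}$. It suffices to check this along sequences on which $a_0$ converges and $b_0/\sqrt\varepsilon\to z\in[0,\infty]$. The case $z=\infty$ is immediate. If $z<\infty$, then $T^\circ\to\infty$ in probability. On bounded time intervals $(a,b)$ converges to a deterministic orbit in $\{b=0\}$, and $B$ converges to a deterministic function. Hence $\eta_{T^\circ}$ converges to a nondegenerate Gaussian variable $N$, and the claim follows.

Thus $\log|b_{T^\circ}|=\kappa_uT^\circ-\ell(b_0)+O_P(1)$. As $|b_{T^\circ}|\le r$, we have $T^\circ=T$ with probability tending to one, and the formula for $T$ follows. Since $T$ is within $O_P(1)$ of a deterministic time, $\xi_T=O_P(1)$. This gives the formula for $\ell(a_T)$. For $\varepsilon=0$ all these bounds are deterministic.

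For part 2, let $T_\rho$ be the first time that $|b|=\rho<r$. The two Itô estimates give $\mathbb E\int_{t_0}^{T_\rho\wedge T^\circ}(a^2+b^2)\,dt\le C(e^{-ct_0}+\rho^2)+o(1)$. Hence $B_{T_\rho}-\kappa_uT_\rho$ converges in probability to a constant $c_1$, as first $\varepsilon\to0$ and then $\rho\to0$. Up to an error that vanishes in the same sense,
$$\kappa_uT_\rho=\Lambda+\log\rho-c_1-\log|z+N| .$$
Because $\chi>1$, we have $a_{T_\rho}/\sqrt\varepsilon=\xi_{T_\rho}+o_P(1)$, which is tight uniformly in $\rho$.

After $T_\rho$, the pair $(|b|,a/\sqrt\varepsilon)$ converges to the solution of
$$\dot{\bar b}=\sin\bar b\,(1-2\alpha\cos\bar b),\qquad d\bar\xi=-(\cos\bar b+2\alpha)\,\bar\xi\,dt+\sqrt2\,dW .$$
The travel time from $\rho$ to $r$ is $\kappa_u^{-1}\log(1/\rho)+c_2+o(1)$ as $\rho\to0$. The final value of $\bar\xi$ is a vanishing multiple of its initial value, plus a centered Gaussian variable independent of the past. The variance of the latter has a positive limit. Part 2 follows. ∎

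**Lemma 4.6.** *For each $\mathbf x\in\Omega_{\rm ext}$ there are a deterministic index $j(\mathbf x)$, a deterministic time $t(\mathbf x)\le C\Lambda$, and a stopping time $t(\mathbf x)+O_P(1)$ at which, with probability tending to one, the process lies on $\Sigma_{j(\mathbf x)}$ with $z=O_P(1)$. For fixed $i\ge0$, the same holds for $j(\mathbf x)+i$ and $t(\mathbf x)+i\Lambda/\kappa_u$.*

*Proof.* Fix a small $\beta>0$. Let $t^*$ be the first time that the deterministic orbit satisfies $H\le\varepsilon^\beta$, and let $\mathbf x^*$ be its position then. We have $t^*\le C\beta\Lambda$. If $\beta$ is small enough, Lemma 4.2 gives $|X_{t^*}-\mathbf x^*|\le\varepsilon^{1/3}$ with probability tending to one.

Choose a corner for which $\mathbf x^*$ has $a\le\pi-2r/3$ and $b\le2r/3$. If $t^*>0$, both coordinates are at least $H=\sin a\sin b=\varepsilon^\beta$. So $\ell(a)$ and $\ell(b)$ at $X_{t^*}$ are deterministic up to $o(1)$, as they are trivially when $t^*=0$. Their sum is at least $2\beta\Lambda-C$.

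By Lemma 4.5, the process reaches the next section with $\ell(b)\ge2\beta\Lambda-O_P(1)$. Each further passage replaces $\ell$ by $\min\{\chi\ell,\Lambda\}+O_P(1)$. After a fixed number of passages $\ell=\Lambda+O_P(1)$, that is, $z=O_P(1)$. All these passage times are deterministic up to $O_P(1)$. ∎

**Lemma 4.7.** *For every $R$ there is $q>0$ such that, for small $\varepsilon$, the laws at time $\Lambda/\kappa_s+1$ from any two points of one strip with $b\le R\sqrt\varepsilon$ have overlap at least $q$.*

*Proof.* Put $t_2=\Lambda/\kappa_s$, and let $(a,b)$ start at the first point. By the proof of Lemma 4.5, $b_t=O_P(\sqrt\varepsilon\,e^{\kappa_ut})$ uniformly on $[0,t_2+1]$. Since $\kappa_u<\kappa_s$, the process stays in $\{|a|<\pi-r/4,\ |b|<r\}$ during this time with probability tending to one.

Let $(\tilde a_0,\tilde b_0)$ be the second point. Let $\tilde a$ solve the equation for $a$ from $\tilde a_0$, with the same $b$ and the same noise. As before, $\int(a^2+\tilde a^2+b^2)\,dt=O_P(1)$. The $a$-derivative of the first drift is $-\kappa_s+O(a^2+b^2)$, so $\Delta=\tilde a-a$ satisfies $\Delta_t=O_P(e^{-\kappa_st})$ uniformly.

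Let $m(t)=1$ for $t\le t_2$, decreasing linearly to $0$ at $t_2+1$. The process
$$\big(a+m\Delta,\ \ b+(1-t)_+(\tilde b_0-b_0)\big)$$
starts at the second point and equals $(a,b)$ at time $t_2+1$. It solves the original equations with an extra adapted drift $u$ such that
$$|u_t|\le C\sqrt\varepsilon\,\mathbf 1_{t\le1}+C|b_t\Delta_t|+C|\Delta_t|\,\mathbf 1_{t\ge t_2}.$$
Since $\kappa_s>\kappa_u$ and $e^{-\kappa_st_2}=\sqrt\varepsilon$, we get $\varepsilon^{-1}\int|u|^2\,dt=O_P(1)$.

Switch off $u$ when this integral reaches a large constant. The two processes still meet with probability at least $3/4$. By Girsanov's theorem, the controlled law has bounded relative entropy with respect to the uncontrolled law from the second point. Its density is therefore at most some constant $C'$ outside a set of controlled probability $1/4$. This gives overlap at least $1/(2C')$ for the unfolded equations. Folding does not reduce the overlap, and the hole changes it by $o(1)$. ∎

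*Proof of Theorem 4.4.* **Step 1: the averaging time.** Let $V_0$ be the image in $\Omega$ of $\Sigma_0\cap\{z\le R\}$, with $R$ large. Lemmas 4.6, 4.7 and 4.1 show that we may take $\tau=C\Lambda$.

**Step 2: the values of $\delta$ and $\overline T$.** Normalize $\Theta$ to vanish at the point $z=0$ of $\Sigma_0$, and let $w(z)$ be its restriction to $\Sigma_0$. On $\Sigma_j$ we then have $\Theta=j\pi/2+w(z)$. Put $s_\varepsilon=\sqrt\delta+|\omega|$.

Take two points $z,z'$ of $\Sigma_0$ in a bounded range. Removing their difference linearly during one unit of time requires an extra drift of size $O(\sqrt\varepsilon\,|z-z'|)$. By Girsanov's theorem and Pinsker's inequality, the two unwrapped processes can be coupled to agree at time $1$, except with probability $p\le C|z-z'|+o(1)$. Their martingales $M_1,M_1'$ have mean zero, so
$$(1-p)\,|w(z)-w(z')|=\big|\mathbb E[M_1-M_1';\ \text{no agreement}]\big|\le2\sqrt{\delta p}.$$
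Consequently every sequence $\varepsilon\to0$ has a subsequence along which $w/s_\varepsilon$ converges locally uniformly to a continuous function $w_\infty$, and $\omega/s_\varepsilon\to\omega_\infty$.

We truncate passage times at a large multiple of $\Lambda$, which changes them only on events of vanishing probability. By (3.1) and Doob's inequality, the stopped values of $M/s_\varepsilon$ have mean zero and bounded fourth moments. For one passage from $z$ to $z'$, with probability tending to one,
$$M_T=\Big(\frac\pi2-\frac{\omega\Lambda}{\kappa_u}\Big)+w(z')-w(z)-\omega\Big(T-\frac\Lambda{\kappa_u}\Big). \tag{4.1}$$
Every other term in this identity is $O_P(s_\varepsilon)$, so the first bracket is $O(s_\varepsilon)$. Pass to a further subsequence on which its ratio to $s_\varepsilon$ converges. Taking means and using Lemma 4.5 gives
$$w_\infty(z)=\text{const}-\omega_\infty\,\mathbb EY(z). \tag{4.2}$$

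Suppose that $\omega_\infty=0$. Then $w_\infty\equiv0$ and $s_\varepsilon\sim\sqrt\delta$. Start at a point where $\mathbb E_{\mathbf x}M_\tau^2=\delta$. Let $T'$ be the arrival time of Lemma 4.6, with $i$ so large that $T'\ge\tau$ with probability tending to one. Then $M_{T'}/s_\varepsilon$ is deterministic up to $o_P(1)$. Having mean zero and bounded fourth moment, it tends to zero in $L^2$. Since $\mathbb E[M]_\tau^2\le2\delta^2$,
$$\delta=\mathbb E[M]_\tau\le\mathbb EM_{T'}^2+\mathbb E\big([M]_\tau;\,T'<\tau\big)=o(\delta),$$
a contradiction.

Hence $\sqrt\delta=O(|\omega|)$, and the first bracket in (4.1) is $O(|\omega|)$. This gives $\omega>0$, $\overline T=4\Lambda/\kappa_u+O(1)$ and $\delta=O(\Lambda^{-2})$.

**Step 3: the diffusion constant.** Start at $z=0$, and let $T_j$ be the time of $j$ passages. By Lemma 4.5, (4.1) and (4.2), $M_{T_j}/\omega$ converges in law, along subsequences, to
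$$\text{const}-\sum_{i=1}^j\Big(c_*-\kappa_u^{-1}\log\big|\,|N'_{i-1}|+N_i\big|\Big)+\frac{w_\infty(|N_j'|)}{\omega_\infty}.$$
Here $N_0'=0$, and the other Gaussian variables are independent. Distinct terms involve distinct variables, so the terms are independent. Each logarithm is distributed as $\log|\mathcal N|$ for a centered Gaussian $\mathcal N$, and so has variance $\pi^2/8$. By (4.2), the last term has finite variance that depends on neither $j$ nor the subsequence.

On the other hand, (2.4) and $\|h_2\|\le C\delta=O(\omega^2)$ give
$$\mathbb EM_{T_j}^2=2Dj\,\frac{\Lambda}{\kappa_u}\,(1+o(1))+O(\omega^2),$$
with an implied constant independent of $j$. Letting $\varepsilon\to0$ and then $j\to\infty$, we obtain
$$D\sim\frac{\pi^2\omega^2}{16\kappa_u\Lambda}\sim\frac{\pi^4\kappa_u}{64\Lambda^3}.$$

**Step 4: the slowest mode.** From $V_0$, the process reaches $\Sigma_4$ at time $\overline T+O_P(1)$ with $z=O_P(1)$. During any further bounded time, $b=O_P(\sqrt\varepsilon)$. So condition 3 of Lemma 4.1 holds with $\sigma$ a large constant and $V$ the part of the strip where $b\le R'\sqrt\varepsilon$. Lemma 4.7 gives condition 2 for this set. Thus $\mu_*\ge c/\Lambda$, and Theorems 3.1 and 3.2 give (a) and (b).

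**Step 5: the isochrons.** Let $\mathbf x$ range over a compact subset of $\Omega_{\rm ext}\cap\{H>0\}$. Since $H\to0$ along orbits, there is $j_0$ such that the orbit of $\mathbf x$ reaches $\Sigma_{j_0}$ in bounded time and then crosses each later section in turn. Let $\ell_j(\mathbf x)$ be the value of $-\log b$ at the crossing of $\Sigma_j$.

By Lemma 4.5 with $\varepsilon=0$, we have $\ell_{j+1}=\chi\ell_j+O(1)$. Also $\ell_j\to\infty$. Therefore $I=\lim\chi^{-j}\ell_j$ exists locally uniformly, is positive and continuous, and satisfies $\ell_j=I\chi^j+O(1)$. It has the stated invariance properties.

In the proof of Lemma 4.6, the process follows this orbit until $t^*$, and the sections crossed so far have $\ell_j<\Lambda$. Afterwards it makes a bounded number of passages, with $\ell(b)=\min\{\ell_j,\Lambda\}+O_P(1)$ on $\Sigma_j$. Hence $j(\mathbf x)=O(\log\Lambda)$, $I\chi^{j(\mathbf x)}\ge\Lambda-O(1)$, and
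$$t(\mathbf x)=\kappa_u^{-1}\sum_{j_0\le j<j(\mathbf x)}\min\{I\chi^j,\Lambda\}+O(\log\Lambda).$$
At the arrival time both $M$ and $w$ are $O_P(\omega)$. So $\Theta(\mathbf x)=j(\mathbf x)\pi/2-\omega t(\mathbf x)+O(\omega)$. Using Step 2,
$$\Theta(\mathbf x)=\frac\pi2\Big(j_0+\sum_{j\ge j_0}\big(1-I\chi^j/\Lambda\big)_+\Big)+O\Big(\frac{\log\Lambda}\Lambda\Big).$$
Summing the geometric series gives (c). ∎

## 5. Extension to domains with phaseless points

The MRT phase needs a hole in the domain, whereas the asymptotic phase is usually computed without one. In our examples this makes no difference at any polynomial order in $\varepsilon$.

In the setting of §4.3 or §4.4, let $X'$ satisfy A1 on a compact connected domain $\Omega'\supset\Omega$ of any topology. Suppose that $X'$ coincides with $X$ until it hits $\partial_0$, and let $U\subset\Omega\setminus\partial_0$ be compact.

**Theorem 5.1.** *Suppose that from every point of $\Omega'$, the process $X'$ reaches $U$ by time $C\log(1/\varepsilon)$ with probability at least $\frac12$. Then $X'$ is robustly oscillatory for small $\varepsilon$. For each $n$ with $n^2\delta\le c$, its generator has a simple eigenvalue $\lambda_n'$ such that, for every $N$,*
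$$\lambda_n'=\lambda_n+O(\varepsilon^N),\qquad Q_n'=Q_n+O(\varepsilon^N)\ \text{ on }U,$$
*where $Q_n'$ is a suitably normalized eigenfunction. There are no other eigenvalues in a half-plane of the form given in Theorem 4.3 or 4.4, respectively.*

*Proof.* By Lemma 4.2, the two processes started in $U$ or $V$ agree up to time $S_j$, for $j=O(\log(1/\varepsilon))$, except with probability $O(e^{-c/\varepsilon})$. So the three conditions of Lemma 4.1 hold for $X'$ with the same sets and with $t_1=O(\log(1/\varepsilon))$. After enlarging $\tau$ by a constant factor, A2 and A3 hold for both processes, with the $\overline T$ of $X$.

Apply Lemma 3.3 to $X'$, with $\omega'=n\omega$, $\varphi=e^{in\Theta}$ on $\Omega$, and $\varphi=1$ elsewhere. For $y\in U$ and $j=\lceil\log(1/\varepsilon)\rceil$, A2 for $X'$ shows that the stationary mean of $r$ is at most
$$\mathbb E_y\,r(X'_{S_j})+2\cdot100^{-j}\le C|n|\sqrt\delta+o(1).$$
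We obtain a unique eigenvalue $\lambda_n'$ in the disc about $in\omega$. It is simple, and $|z'-1|\le1/50$. The proof of Theorem 3.2 confines every eigenvalue in the half-plane to one of these discs.

Let $F$ be the eigenfunction, with $\|F\|=1$. Start at a maximum of $|F|$, and stop the martingale $e^{-\lambda_n't}F(X_t')$ on reaching $U$ or at time $\tau$. This gives $\frac12\sup_U|F|+\frac12\ge e^{\tau\operatorname{Re}\lambda_n'}\ge0.9$. Lemma 3.5 now applies to $F|_\Omega$ with $J=\lceil N\log_2(1/\varepsilon)\rceil$, and gives both estimates. Since $D\ge c\varepsilon$, the ordering of the slowest modes is unchanged. ∎

The hypothesis holds for the heteroclinic oscillator on the full square, as studied in [22]. Near the unstable focus, $L\log(x^2+y^2+\varepsilon)\ge c$, so the mean exit time from a small disc is $O(\log(1/\varepsilon))$. The flow then carries the process into $U=\{H\le H_0/2\}$ in bounded time. The same argument covers a planar limit cycle that attracts a whole disc except for one unstable focus, as in the Stuart–Landau oscillator.

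## 6. Summary and conclusions

We have shown that the MRT phase is the first term of a cumulant series whose sum is the logarithm of the oscillatory eigenfunction. The variance of the accumulated phase determines the decay rate and the modulus of the eigenfunction to leading order. The two phases first differ through the third cumulant, which explains why they are so close in coherent systems. The condition involves only phase diffusion and an averaging time, so it applies to noise-induced as well as noise-perturbed oscillations. For limit cycles and for the heteroclinic oscillator we have also proved the spectral hypothesis on which the asymptotic phase rests.

Several questions remain. Our theorems give no information when $D\tau$ is of order one, as is to be expected for a noisy stable focus, whose amplitude and phase relax at comparable rates. We have not verified the hypotheses for excitable systems in the regime of coherence resonance, or treated degenerate noise. It would also be of interest to extend the reduction in Theorem 3.1(d) to weakly forced and weakly coupled oscillators.

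## References

1. D. G. Aronson, Non-negative solutions of linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1968).
2. Y. Bakhtin, Noisy heteroclinic networks, *Probab. Theory Related Fields* 150 (2011).
3. A. Cao, B. Lindner and P. J. Thomas, A partial differential equation for the mean–return-time phase of planar stochastic oscillators, *SIAM J. Appl. Math.* 80 (2020), 422–447.
4. Y. Du, Geometric phase of stochastic oscillators, arXiv:2509.10900.
5. P. Gaspard, The correlation time of mesoscopic chemical clocks, *J. Chem. Phys.* 117 (2002), 8905.
6. J. Giner-Baldó, P. J. Thomas and B. Lindner, Power spectrum of a noisy system close to a heteroclinic orbit, *J. Stat. Phys.* 168 (2017).
7. J. Guckenheimer, Isochrons and phaseless sets, *J. Math. Biol.* 1 (1975).
8. P. Houzelstein, P. J. Thomas, B. Lindner, B. Gutkin and A. Pérez-Cervera, Generalized dynamical phase reduction for stochastic oscillators, arXiv:2402.02856.
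9. Y. Kato, J. Zhu, W. Kurebayashi and H. Nakao, Asymptotic phase and amplitude for classical and semiclassical stochastic oscillators via Koopman operator theory, *Mathematics* 9 (2021), 2188.
10. R. Z. Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, *Theory Probab. Appl.* 4 (1959).
11. Y. Kifer, The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point, *Israel J. Math.* 40 (1981).
12. I. Kontoyiannis and S. P. Meyn, Spectral theory and limit theorems for geometrically ergodic Markov processes, *Ann. Appl. Probab.* 13 (2003).
13. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
14. S. V. Nagaev, Some limit theorems for stationary Markov chains, *Theory Probab. Appl.* 2 (1957).
15. Y. Peres and P. Sousi, Mixing times are hitting times of large sets, *J. Theoret. Probab.* 28 (2015).
16. A. Pérez-Cervera, B. Gutkin, P. J. Thomas and B. Lindner, A universal description of stochastic oscillators, *Proc. Natl. Acad. Sci. USA* 120 (2023), e2303222120.
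17. A. Pérez-Cervera, B. Lindner and P. J. Thomas, Quantitative comparison of the mean–return-time phase and the stochastic asymptotic phase for noisy oscillators, *Biol. Cybern.* 116 (2022), 219.
18. A. Pikovsky, Comment on "Asymptotic phase for stochastic oscillators", *Phys. Rev. Lett.* 115 (2015), 069401; reply by P. J. Thomas and B. Lindner, ibid., 069402.
19. J. T. C. Schwabedal and A. Pikovsky, Phase description of stochastic oscillations, *Phys. Rev. Lett.* 110 (2013), 204102.
20. E. Stone and P. Holmes, Random perturbations of heteroclinic attractors, *SIAM J. Appl. Math.* 50 (1990).
21. A. Tantet, M. D. Chekroun, H. A. Dijkstra and J. D. Neelin, Ruelle–Pollicott resonances of stochastic systems in reduced state space. Part II: Stochastic Hopf bifurcation, *J. Stat. Phys.* 179 (2020).
22. P. J. Thomas and B. Lindner, Asymptotic phase for stochastic oscillators, *Phys. Rev. Lett.* 113 (2014), 254101.
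23. C. Zheng, Spectral-current bounds on dissipation in stochastic oscillations, arXiv:2612.03519.
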